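# The Role of the Sun in Empirical Explanations of the Anomalous Increases in the Astronomical Unit and the Lunar Eccentricity

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper deals with the velocity-dependent extra-accelerations proposed to explain the reported growth of the astronomical unit and of the lunar eccentricity. Its purpose is to find which of them survive when the Sun's extra-acceleration acts on the Moon as well as on the Earth. We express the secular lunar rates due to any smooth isotropic law through two integrals along Hill's variational orbit, to all orders in the solar perturbation, and evaluate them through third order. A radial law makes the Moon recede from the Earth 8.4 times faster than the Earth recedes from the Sun. The proposals of Iorio and of Acedo therefore imply lunar recessions of 65–131 and 420 mm yr⁻¹, where about 0.4 mm yr⁻¹ is allowed. Laws formed from the Hubble parameter, position and velocity alone, with coefficients of order unity, also fail, whatever their direction. We conclude with an explicit law that reproduces both rates within the lunar limit. Its eccentricity-producing part changes the period of no two-body orbit.

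## 1. Introduction

Two secular trends have been counted among the astrometric anomalies of the solar system [1]. The astronomical unit was reported to grow by $15\pm4$ cm yr⁻¹ [2] and by $7\pm2$ cm yr⁻¹ [3], while a later solution gave $1.2\pm3.2$ cm yr⁻¹ ($3\sigma$) [4]. Lunar laser ranging (LLR) gave an unmodelled eccentricity rate of $(9\pm3)\times10^{-12}$ yr⁻¹ [5], then $(5\pm2)\times10^{-12}$ yr⁻¹ [6], and then about $3\times10^{-12}$ yr⁻¹ [7]. Its value depends on the tidal model [7, 8].

Iorio [9] obtained the orders of magnitude of both trends from

$$\mathbf A=kH_0v_r\,\hat{\mathbf r},\qquad 2.5\lesssim k\lesssim5, \tag{1}$$

where $v_r$ is the radial velocity and $H_0=7.47\times10^{-11}$ yr⁻¹. He found an accompanying lunar recession of only 0.3–0.6 mm yr⁻¹. Acedo [10] matched both trends with another radial law, whose coefficient involves the spin of the primary and falls as $r^{-3}$. Standard cosmological effects are far too small [11]; see [12] for a review.

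Both proposals treat the Earth and the Moon as an isolated pair. However, the Moon also orbits the Sun, with a velocity that differs from the Earth's by 1 km s⁻¹. A velocity-dependent solar acceleration therefore perturbs their relative motion. The analogous effect is well known for the Poynting–Robertson drag on circumplanetary particles [13, 14], but to our knowledge it has not been considered for these laws.

Here we compute it for an arbitrary law (Sections 2 and 3). We use the result to exclude both proposals and two general classes of laws (Section 4), and we construct a law that passes the test (Section 5).

## 2. An arbitrary isotropic extra-acceleration and its secular effects

Let a primary impart to each body orbiting it an extra-acceleration that is invariant under rotations and reflections. It then has the form

$$\mathbf A=A_R(r,v_r,v_T)\,\hat{\mathbf r}+A_T(r,v_r,v_T)\,\hat{\mathbf T}, \tag{2}$$

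where $\mathbf v=v_r\hat{\mathbf r}+v_T\hat{\mathbf T}$ is the relative velocity. The functions $A_R$ and $A_T$ are smooth and may differ from one primary to another. We assume that the accelerations due to the Sun and to the Earth add.

Let $\mu$ be the gravitational parameter of the pair and $v_c=\sqrt{\mu/r}$. At $v_r=0$, $v_T=v_c$ we define four inverse times:

$$\rho=\frac{\partial A_R}{\partial v_r},\qquad \sigma=\frac{\partial A_T}{\partial v_T},\qquad \tau=\frac{A_T}{v_c},\qquad \tau'=r\frac{d\tau}{dr}. \tag{3}$$

We seek the relative secular rates of the semi-major axis and of the eccentricity,

$$\alpha=\langle\dot a\rangle/a,\qquad \varepsilon=\langle\dot e\rangle/e,$$

to first order in $\mathbf A$.

The Gauss equations are inconvenient for the Moon, whose orbit is strongly perturbed. We use instead the rate of change of phase-space volume, the idea behind Robinson's sum rule for damping in particle accelerators [15].

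Consider a planar Hamiltonian $K(\mathbf x,\mathbf p)$, with $\mathbf p$ the inertial velocity. Suppose that it has a family of linearly stable periodic orbits, labelled by the action $I=(2\pi)^{-1}\oint\mathbf p\cdot d\mathbf x$. Let $c$ be the frequency of the free oscillations about an orbit, divided by the frequency $\nu$ of that orbit. If $c$, $2c$ and $3c$ are not integers, Birkhoff normalization [16] gives action–angle variables $(I,\theta;J,\phi)$ near the family such that

$$K=K_0(I)+K_1(I)J+O(J^2),\qquad dK_0/dI=\nu .$$

The family is $J=0$, and $(\xi,\zeta)=\sqrt{2J}\,(\cos\phi,\sin\phi)$ are smooth coordinates across it.

A perturbing acceleration $\mathbf F$ adds the vector field $Z=\mathbf F\cdot\partial/\partial\mathbf p$ to the flow. Canonical transformations preserve volume, so the divergence of $Z$ is $\nabla_{\mathbf p}\cdot\mathbf F$ in either set of variables. Averaging over the two angles, denoted by a bar, removes the angular derivatives:

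$$\overline{\nabla_{\mathbf p}\cdot\mathbf F}=\frac{\partial\overline{Z^I}}{\partial I}+\frac{\partial\overline{Z^J}}{\partial J}. \tag{4}$$

The averages $\overline{Z^I}$ and $\overline{Z^J}$ are the secular rates of the actions. Terms of odd degree in $(\xi,\zeta)$ average to zero, and $Z^J=\xi Z^\xi+\zeta Z^\zeta$. Hence

$$\overline{Z^I}=W(I)+O(J),\qquad \overline{Z^J}=\lambda(I)J+O(J^2).$$

On $J=0$ the derivative of $K$ along $Z$ equals both $\nu Z^I$ and $\mathbf F\cdot\dot{\mathbf x}$. This determines $W$, and eq. (4) then determines $\lambda$:

$$W=\frac1{2\pi}\oint\mathbf F\cdot d\mathbf x,\qquad \lambda=\Delta-\frac{dW}{dI},\qquad \Delta=\frac{\nu}{2\pi}\oint\nabla_{\mathbf p}\cdot\mathbf F\,dt. \tag{5}$$

Both integrals are taken along the periodic orbit.

To lowest order in $e$, we define the mean elements by the Keplerian relations $a=I^2/\mu$ and $e^2=2J/I$. Then $\alpha=2W/I$ and $2\varepsilon=\lambda-W/I$, that is,

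$$\boxed{\ \alpha=\frac{2W}{I},\qquad \varepsilon=\frac\Delta2-\frac14\left(2+I\frac{d}{dI}\right)\alpha .\ } \tag{6}$$

For an isolated pair no normalization is needed. The Delaunay variables give the actions $I=L$ and $J=\sqrt{\mu a}-L$, where $L$ is the angular momentum. By isotropy, the average over one revolution equals that over both angles. Here $W=\tau I$, $\Delta=\rho+\sigma$ and $I\,d/dI=2r\,d/dr$, so

$$\alpha=2\tau,\qquad \varepsilon=\tfrac12(\rho+\sigma)-\tau-\tau'. \tag{7}$$

## 3. The lunar orbit under the extra-accelerations of both the Earth and the Sun

Let the Earth–Moon barycentre move on a circle of radius $R$ with angular velocity $N$. Let $(X,Y)$ be the geocentric coordinates of the Moon in rotating axes, with $X$ pointing away from the Sun. Hill's Hamiltonian is

$$K=\frac{p^2}{2}-\frac\mu r-N(Xp_Y-Yp_X)-\frac{N^2}{2}(2X^2-Y^2),\qquad \mathbf p=(\dot X-NY,\ \dot Y+NX).$$

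The periodic family consists of Hill's variational orbits [17]. They have $\nu=n-N$, where $n$ is the sidereal mean motion. For the Moon, $m=N/n=0.07480$ and $c=1.0716$ [18], so eqs. (5) and (6) apply with no expansion in $m$. A slow drift of $R$ and $N$ only makes the Hamiltonian depend slowly on time, which adds no secular term to the actions at this order [16].

We work to lowest order in the lunar eccentricity and inclination, the Earth's eccentricity, and the ratios $a/R$ and $na/(NR)$. The omitted secular terms are quadratic in these quantities. They are thus of order $10^{-2}$ or less times the Taylor coefficients of the law, with distances and velocities scaled by $r$ and $v_c$.

**The variational orbit.** With $D=\nu t$, Hill's solution [17] is

$$X+iY=\bar r\,e^{iD}\left[1+a_1e^{2iD}+a_{-1}e^{-2iD}+O(m^4)\right], \tag{8}$$

where all coefficients are real, $a_1=O(m^2)$, and

$$a_{-1}=-\frac{19}{16}\left(\frac{m}{1-m}\right)^2-\frac53\left(\frac{m}{1-m}\right)^3+O(m^4).$$

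The departures from uniform circular motion are $O(m^2)$, and their means are $O(m^4)$. Averaging the radial equation of motion and evaluating the action therefore give, with relative errors $O(m^4)$,

$$\mu=n^2\bar r^3\left(1+\tfrac12m^2\right),\qquad I=n\bar r^2=\left(\frac{\mu^2m}{N}\right)^{1/3}\left(1-\tfrac13m^2\right). \tag{9}$$

At fixed $\mu$ and $N$ it follows that

$$I\frac d{dI}=3\left[1+2m^2+O(m^4)\right]m\frac d{dm}. \tag{10}$$

**The Sun's contribution.** The perturbation $\mathbf F^{\rm S}$ is the solar extra-acceleration of the Moon minus that of the Earth. To first order in the separation, the heliocentric variables of the two bodies differ by

$$\delta r=X,\quad \delta v_r=\dot X,\quad \delta v_T=\dot Y+NX,\quad \delta\hat{\mathbf r}=\frac YR\hat{\mathbf T},\quad \delta\hat{\mathbf T}=-\frac YR\hat{\mathbf r}.$$

Differentiating the identity $A_T(r,0,v_c(r))=\tau v_c$ gives $\partial A_T/\partial r=N[\tau'+(\sigma-\tau)/2]$. Hence

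$$\begin{aligned}
F^{\rm S}_X&=\rho\dot X-N\tau Y+c_1X+c_2\dot Y,\\
F^{\rm S}_Y&=\sigma\dot Y+N\left(\tfrac32\sigma-\tfrac12\tau+\tau'\right)X+c_3\dot X+c_4Y.
\end{aligned} \tag{11}$$

Here $\rho,\sigma,\tau,\tau'$ belong to the Sun's law at $r=R$, and the constants $c_j$ collect its other Taylor coefficients.

The $c_j$ do not enter the divergence, so $\Delta^{\rm S}=\rho+\sigma$. They do no net work either. Indeed $\oint X\,dX=\oint Y\,dY=0$, and $\oint\dot X\dot Y\,dt=0$ because $X$ is even in $t$ and $Y$ is odd.

From eq. (8), with relative errors $O(m^4)$,

$$\langle\dot X^2\rangle=\tfrac12\bar r^2\nu^2(1+2a_{-1}),\qquad \langle\dot Y^2\rangle=\tfrac12\bar r^2\nu^2(1-2a_{-1}),\qquad \oint X\,dY=-\oint Y\,dX=\pi\bar r^2 .$$

Consequently

$$W^{\rm S}=\frac{\bar r^2}{2}\left\{\nu\left[\rho+\sigma+2a_{-1}(\rho-\sigma)\right]+N\left(\tfrac32\sigma+\tfrac12\tau+\tau'\right)\right\}.$$

Put $b=\tfrac12(\sigma+\tau)+\tau'-\rho$. By eq. (10), the operator $2+I\,d/dI$ sends $1,m,m^2,m^3$ to $2,\ 5m+6m^3,\ 8m^2,\ 11m^3$. Equation (6) then yields, up to $O(m^4)$,

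$$\boxed{\begin{aligned}
\alpha^{\rm S}&=\rho+\sigma+mb-\left(\tfrac{19}8m^2+\tfrac{137}{24}m^3\right)(\rho-\sigma),\\
\varepsilon^{\rm S}&=-\left(\tfrac54m+\tfrac32m^3\right)b+\left(\tfrac{19}4m^2+\tfrac{1507}{96}m^3\right)(\rho-\sigma).
\end{aligned}} \tag{12}$$

Numerically,

$$\begin{aligned}
\alpha^{\rm S}&=0.910\,\rho+1.053\,\sigma+0.037\,\tau+0.075\,\tau',\\
\varepsilon^{\rm S}&=0.127\,\rho-0.080\,\sigma-0.047\,\tau-0.094\,\tau'.
\end{aligned} \tag{13}$$

The leading term of $\alpha^{\rm S}$ contains no small factor such as $e^2$, $m$ or $a/R$.

As a check, Poynting–Robertson drag has $\rho=-2\gamma$, $\sigma=\tau=-\gamma$ and $\tau'=2\gamma$, with $\gamma\propto r^{-2}$. Equation (7) gives the classical heliocentric rates $\alpha=-2\gamma$ and $\varepsilon=-5\gamma/2$. For $m\to0$, eq. (12) gives the classical planetocentric rates $\alpha=-3\gamma$ and $\varepsilon=0$ [13].

**The Earth's contribution.** Along the orbit (8), the geocentric variables $(r,v_r,v_T)$ differ from $(\bar r,0,n\bar r)$ by terms of size $O(m^2)$ and mean $O(m^4)$. The same holds for the angular velocity about its mean. Taylor expansion of the integrals (5) gives, up to $O(m^4)$,

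$$\alpha^{\rm E}=\frac{2A_T}{n\bar r},\qquad \Delta^{\rm E}=\frac{\partial A_R}{\partial v_r}+\frac{\partial A_T}{\partial v_T}, \tag{14}$$

where the Earth's law is evaluated at $(\bar r,0,n\bar r)$. The rate $\varepsilon^{\rm E}$ follows from eq. (6). The total lunar rates are

$$\alpha_{\rm M}=\alpha^{\rm S}+\alpha^{\rm E},\qquad \varepsilon_{\rm M}=\varepsilon^{\rm S}+\varepsilon^{\rm E}.$$

The conventional mean elements of lunar theory differ from ours by factors $1+O(m^2)$ that depend only on $m$. Their relative rates therefore differ by $O(m^2)\,\dot m/m$, which is immaterial below.

## 4. Accelerations that cannot produce the anomalies

We use the mean values $a_{\rm M}=3.844\times10^8$ m, $e_{\rm M}=0.0549$, $e_\oplus=0.0167$ and $R/a_{\rm M}=389.2$. The subscript $\oplus$ refers to the Earth's heliocentric orbit. As in [9], $\dot a_\oplus$ stands for the rate of the astronomical unit.

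From the deceleration of the lunar mean motion, LLR gives a total recession of $38.30\pm0.08$ mm yr⁻¹. Geophysical models of the tides reproduce that deceleration to within 1% [7]. We accordingly allow an anomalous part

$$|\dot a_{\rm M}|\lesssim0.4\ \text{mm yr}^{-1},\qquad |\alpha_{\rm M}|\lesssim1.0\times10^{-12}\ \text{yr}^{-1}. \tag{15}$$

This is an allowance for the error of the tidal model, not a confidence interval. The bounds below scale with it.

**Radial laws.** Let $A_T=0$, with any dependence of $A_R$ on the distance and on the properties of the primary. Write $\rho^{\rm S}$ for the Sun's coefficient at 1 au. Equations (13) and (14) give $\alpha_{\rm M}=0.910\,\rho^{\rm S}$.

For the Earth's orbit, eq. (7) gives $\varepsilon_\oplus=\rho^{\rm S}/2$. A radial force conserves $a(1-e^2)$, so $\alpha_\oplus=\rho^{\rm S}e_\oplus^2$ to leading order. Eliminating $\rho^{\rm S}$ leaves a relation with no free parameter:

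$$\boxed{\ \dot a_{\rm M}=0.910\,\frac{a_{\rm M}}{R\,e_\oplus^2}\,\dot a_\oplus=8.4\,\dot a_\oplus .\ } \tag{16}$$

The Earth's own law adds a term of higher order, approximately $2a_{\rm M}e_{\rm M}\dot e_{\rm M}$. It has the same sign when the eccentricity grows, so it cannot cancel eq. (16). By eq. (15), a radial law is limited to $\dot a_\oplus\lesssim0.05$ mm yr⁻¹. This is more than a thousand times below the rates reported in [2, 3].

For eq. (1) we obtain $\dot a_{\rm M}=26.1\,k$ mm yr⁻¹, and hence

$$|k|\lesssim0.015. \tag{17}$$

The range $2.5\le k\le5$ gives 65–131 mm yr⁻¹. Acedo's solution [10] has $\rho^{\rm S}=1.2\times10^{-9}$ yr⁻¹ and gives 420 mm yr⁻¹. Both exceed the entire observed recession, so their exclusion does not depend on the accuracy of the tidal model.

For eq. (1) the size of the effect can be seen without averaging. In Hill's problem the Jacobi energy obeys

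$$\dot K=kH_0\left(\dot X^2+\dot r^2\right).$$

The two-body calculation keeps only the second term, whose mean is smaller than that of the first by a factor of about $e_{\rm M}^2$.

**Laws proportional to the Hubble parameter.** One might hope to rescue eq. (1) with a transverse component or a nonlinear dependence on velocity. By dimensional analysis, every isotropic acceleration that is linear in $H_0$ and otherwise involves only $\mathbf r$, $\mathbf v$ and $\mu$ has components

$$A_{R,T}=H_0v_c\,\Phi_{R,T}(v_r/v_c,\ v_T/v_c). \tag{18}$$

Then $\tau'=0$, and $\rho,\sigma,\tau$ are constants common to all primaries. So is

$$\chi=v_c\frac{\partial}{\partial v_T}\left(\frac{\partial A_R}{\partial v_r}+\frac{\partial A_T}{\partial v_T}\right),$$

evaluated on a circular orbit.

By eq. (9), $n\bar r=v_c(1-m^2/4)$ up to $O(m^4)$. Equations (14) and (6) then give

$$\alpha^{\rm E}=2\tau-\tfrac12m^2(\sigma-\tau),\qquad \varepsilon^{\rm E}=\tfrac12(\rho+\sigma)-\tau+m^2(\sigma-\tau)-\tfrac18m^2\chi .$$

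Adding eq. (13), we find

$$\begin{aligned}
\alpha_{\rm M}&=4\tau+0.910\,(\rho-\tau)+1.050\,(\sigma-\tau),\\
\varepsilon_{\rm M}&=0.627\,(\rho-\tau)+0.425\,(\sigma-\tau)-0.0007\,\chi .
\end{aligned} \tag{19}$$

Suppose first that the law, like eq. (1), does not contain $\mu$. It is then homogeneous of degree one in $\mathbf v$, and Euler's identity gives $\sigma=\tau$ and $\chi=0$. Since $\alpha_\oplus=2\tau$, eq. (19) reduces to

$$\boxed{\ \frac{\dot e_{\rm M}}{e_{\rm M}}=0.69\left(\frac{\dot a_{\rm M}}{a_{\rm M}}-2\,\frac{\dot a_\oplus}{a_\oplus}\right).\ } \tag{20}$$

If $\dot a_\oplus\ge0$, eq. (15) implies $\dot e_{\rm M}\lesssim4\times10^{-14}$ yr⁻¹, about 75 times less than the value of [7]. Even a contraction of the Earth's orbit by 20 cm yr⁻¹ would raise this only to $1.4\times10^{-13}$ yr⁻¹. When the Taylor coefficients of $\Phi$ are of order unity, the omitted terms are of order $10^{-2}H_0e_{\rm M}\simeq4\times10^{-14}$ yr⁻¹ and do not close the gap.

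If the law does contain $\mu$, we eliminate $\rho$, $\sigma$ and $\tau$ between eqs. (7) and (19):

$$\varepsilon_{\rm M}=3.9\,\varepsilon_\oplus-1.4\,(\alpha_{\rm M}-2\alpha_\oplus)-0.0007\,\chi . \tag{21}$$

Both semi-major axes stay fixed only if $\tau=0$ and $\sigma=-0.87\rho$, and in that case $\varepsilon_{\rm M}\simeq0.26\rho$. The rate $3\times10^{-12}$ yr⁻¹ then needs $\rho\simeq2.8H_0$. The ratio $\sigma/\rho$ must be tuned, to better than 1%, to a number set by the lengths of the month and the year.

This is the only exception within the class (18). It requires $\dot e/e\simeq1.4\times10^{-11}$ yr⁻¹ for every nearly circular planetary orbit, so the perihelion distance of Mars would fall by 0.3 m yr⁻¹.

## 5. An acceleration that produces both rates

The preceding results show what a law must do to avoid such tuning. If $A_T$ vanishes at $v_r=0$, eqs. (13) and (14) give

$$\alpha_{\rm M}=0.910\,\rho^{\rm S},\qquad \varepsilon_{\rm M}\simeq\tfrac12\rho^{\rm E}+0.127\,\rho^{\rm S},$$

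where $\rho^{\rm E}$ is the Earth's coefficient at the lunar distance. The rate $3\times10^{-12}$ yr⁻¹ together with eq. (15) requires $\rho^{\rm E}/|\rho^{\rm S}|\gtrsim95$. For a universal coefficient $\rho\propto r^{-q}$ this means $q\gtrsim0.76$, and we take $q=1$.

Orbital periods are measured very accurately for planets and binary pulsars. We therefore remove the component of the radial term along $\mathbf v$, so that it does no work. The growth of the orbits is assigned to a separate term proportional to $\mathbf v$, which is known to preserve their shape [19]. This leads to

$$\boxed{\ \mathbf A=\frac{u\,v_r}{r}\left(\hat{\mathbf r}-\frac{v_r\mathbf v}{v^2}\right)+h\,\mathbf v ,\ } \tag{22}$$

where the speed $u$ and the inverse time $h$ are the same for all primaries.

For an isolated pair, the energy $\mathcal E=-\mu/(2a)$ and the angular momentum obey

$$\dot{\mathcal E}=hv^2,\qquad \frac{\dot L}{L}=h-\frac ur\,\frac{v_r^2}{v^2}.$$

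On a Keplerian ellipse with eccentric anomaly $E$, we have $\langle v^2\rangle=\mu/a$, $dt=r\,dE/(na)$ and

$$\frac{v_r^2}{v^2}=1-\frac{1-e^2}{1-e^2\cos^2E}.$$

The mean of $(1-e^2\cos^2E)^{-1}$ over $E$ is $(1-e^2)^{-1/2}$. Thus

$$\frac{\langle\dot L\rangle}{L}=h-\frac ua\left(1-\sqrt{1-e^2}\right).$$

Using $L^2=\mu a(1-e^2)$, we obtain for every $0<e<1$

$$\langle\dot a\rangle=2ha,\qquad \langle\dot e\rangle=\frac ua\,\frac{(1-e^2)\left(1-\sqrt{1-e^2}\right)}{e}. \tag{23}$$

The second formula is that of [9] with $kH_0$ replaced by $u/a$, but it is no longer tied to a change of $a$.

No other element drifts. The acceleration lies in the orbital plane, which is therefore fixed. Moreover, $A_R$ is odd and $A_T$ is even in the true anomaly. The right-hand sides of the Gauss equations for the pericentre and for the mean anomaly at epoch are then odd, and they average to zero.

Equation (22) has $\rho=h+u/r$, $\sigma=\tau=h$ and $\tau'=0$. With the Sun included, eqs. (13) and (14) give

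$$\dot e_{\rm M}\simeq\frac{u\,e_{\rm M}}{2a_{\rm M}},\qquad \dot a_{\rm M}=\frac{a_{\rm M}}{R}\left(2\dot a_\oplus+0.910\,u\right),\qquad \dot a_\oplus=2hR. \tag{24}$$

Table 1 compares the three laws. For rates equal to those obtained in [9], eq. (22) reduces the lunar recession by a factor of more than 200 and brings it within eq. (15).

*Table 1. Secular rates with the Sun included. The allowed anomalous lunar recession is about 0.4 mm yr⁻¹.*

| Law | $\dot e_{\rm M}$ ($10^{-12}$ yr⁻¹) | $\dot a_\oplus$ (cm yr⁻¹) | $\dot a_{\rm M}$ (mm yr⁻¹) |
|---|---|---|---|
| Iorio [9], $k=2.5$–$5$ | 6–13 | 0.8–1.6 | 65–131 |
| Acedo [10] | 20 | 5 | 420 |
| Eq. (22), $u=12.6$ cm yr⁻¹ | 9 | 1.2 | 0.36 |
| Eq. (22), $u=4.2$ cm yr⁻¹ | 3 | 5 | 0.36 |
| Eq. (22), $u=4.2$ cm yr⁻¹, $h=0$ | 3 | 0 | 0.10 |

We favour the last row. A real growth of the planetary orbits also slows their mean motions, and the slowing found in [4] is already accounted for by the Sun's loss of mass. The planetary data thus give no support to $h\ne0$ and disfavour the fourth row.

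With $h=0$, no two-body period changes, and the apsidal distances drift at the rate $a\langle\dot e\rangle$. Writing $\eta=\sqrt{1-e^2}$, eq. (23) gives

$$a\langle\dot e\rangle=u\,\eta^2\sqrt{\frac{1-\eta}{1+\eta}}\le0.214\,u, \tag{25}$$

with the maximum at $2\eta^2+\eta=2$. For $u=4.2$ cm yr⁻¹ the drift is at most 9 mm yr⁻¹, whatever the size and shape of the orbit.

The drift is 4.2 mm yr⁻¹ for Mercury, 0.35 mm yr⁻¹ for the Earth and 1.9 mm yr⁻¹ for Mars. Over fifty years none of these accumulates to more than about 0.2 m, which is below the metre-level residuals of planetary ranging [4]. The Earth's eccentricity rate is $2\times10^{-15}$ yr⁻¹, about a thousand times smaller than under eq. (1).

## 6. Conclusions

The Moon samples the Sun's force at velocities different from the Earth's, so its mean motion measures how that force depends on velocity. Equations (6), (12) and (14) give the resulting lunar rates for any smooth isotropic extra-acceleration.

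These rates exclude the explanations of [9] and [10]. They also exclude radial laws as a cause of the reported growth of the astronomical unit, and laws formed from $H_0$, $\mathbf r$ and $\mathbf v$ with coefficients of order unity as a cause of the lunar anomaly. If the mass of the primary is admitted, one finely tuned case remains. It could be tested by solving for planetary eccentricity rates.

The exclusions assume that the Sun acts on each body according to that body's own position and velocity. They do not cover a theory that screens the Moon from the Sun, or a law that varies sharply over a few per cent of the orbital speed. Equation (22) gives the required rates with or without such screening.

Equation (22) is empirical, and we offer no mechanism for it. It has been compared with published rates and residuals, not fitted to the ranging data. The anomalies themselves are also uncertain: the growth of the astronomical unit was not confirmed in [4], and the lunar rate may prove to be tidal [7, 8]. The relations (16), (20) and (21) and the bound (17) hold whether or not the anomalies are real.
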